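# A Short Proof of the Constant Approximation for Multi-Project Contracts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Castiglioni, Chen, Ezra, Li and Talgam-Cohen proved that the optimal multi-project contract can be approximated within a constant factor in polynomial time. Their algorithm uses value and demand queries for XOS success functions, and value queries alone for submodular ones. We give a short, elementary proof of both statements at once, with ratio 218. It needs no ellipsoid method, LP duality, capped demand oracle or scaling lemma. The main idea is to price the projects as well as the agents, and to let a project's price determine the reward it aims for.

## 1. Introduction

### The problem

There are a set $N$ of $n$ agents and a set $M=\{1,\dots,m\}$ of projects. Project $j$ has a monotone success function $f_j:2^N\to[0,1]$ with $f_j(\emptyset)=0$. Agent $i$ has cost $c_{ij}\ge0$ for working on project $j$. To make a team $S$ work on $j$, the principal pays each $i\in S$, upon success,

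$$t_{ij}(S)=\frac{c_{ij}}{f_j(S)-f_j(S-i)}.$$

Her revenue from the project is

$$\operatorname{Rev}_j(S)=\Big(1-\sum_{i\in S}t_{ij}(S)\Big)f_j(S).$$

As usual, $0/0=0$, and $\operatorname{Rev}_j(S)=-\infty$ if some payment is infinite. An *allocation* is a tuple $(S_1,\dots,S_m)$ of disjoint teams. The optimal contract problem [1] asks for an allocation maximizing $\sum_j\operatorname{Rev}_j(S_j)$. Call the maximum $\mathrm{OPT}$.

For a vector $x$, write $x(S)=\sum_{i\in S}x_i$. A *value query* returns $f_j(S)$. A *demand query* at prices $q\ge0$ returns a set maximizing $f_j(S)-q(S)$. A function is *XOS* if it is a maximum of nonnegative additive functions.

> **Theorem.** If every $f_j$ is XOS, a deterministic polynomial-time algorithm using value and demand queries finds an allocation with revenue at least $\mathrm{OPT}/218$. If every $f_j$ is submodular, value queries suffice.

### Previous work

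The theorem with an unspecified constant is the main result of Alon et al. [1]; see also the survey [6]. Their estimates, which they did not optimize, give ratios 5249 for XOS functions and 10369 for submodular functions. I know of no other proof.

The case $m=1$ is due to Dütting, Ezra, Feldman and Kesselheim [2], who introduced square-root prices and a scaling lemma. Later single-project work treats budgets [3] and online arrivals [4]. For one submodular project, Feldman, Schlesinger and Shani [5] obtain ratio 3.287 with demand queries and 6.128 without. These papers do not address the competition of several projects for the same agents. Even for one project, value queries alone cannot give a constant ratio for XOS functions [7].

### What is new

The contribution is the proof. The smaller constant is a by-product.

The prices of [2] require an estimate of the project's optimal reward, and one cannot enumerate estimates for $m$ projects jointly. Alon et al. therefore put all estimates into an exponential-size LP and cap each $f_j$ at its estimate. Much of their proof is spent solving this LP.

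We never estimate the reward of an individual project. Lemma 3 shows that for *any* target $u>0$, one demand query either produces a suitable team of value at least $u$, or bounds the project's possible contribution by $2u$ plus the price of its agents. The target can therefore be treated as one more price, and a single doubling rule adjusts all prices.

| Proof in [1] | This proof |
|---|---|
| Classification by dominant agents, and a grid of estimates for each project | Remove the costliest agent of each optimal team |
| Capped demand oracle, by binary search, interpolation and partitioning | Take a prefix of one demand set |
| Exponential LP, its dual, approximate separation, ellipsoid method and primal recovery | Double the weight of whatever is used |
| Recursive rounding | Discard contested agents |
| Generalized scaling lemma | Delete agents below a fixed threshold |
| Separate LP analysis and an external maximization theorem for submodular functions | Replace the demand query by one greedy pass |

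The only outside results used are the Cauchy–Schwarz inequality, Bertrand's postulate and a polynomial-time algorithm for maximum-weight bipartite matching.

Several ideas are borrowed, although all are proved here.

- Square-root prices and the Cauchy–Schwarz step come from [2]. The form of that step used here appears in [4].
- Deleting agents of low marginal value appears in [2, 3], setting aside one heavy agent in [3], and the matching step in [1].
- A greedy pass serves as an approximate demand query in [8] and in [4], which also caps the reward collected.
- The doubling rule is the multiplicative-weights method for packing, as in [9].
- The rounding is a crude form of the XOS rounding in [10, 11], derandomized by pairwise independence as in [12].

## 2. One project

In this section we fix a project and drop the index $j$. Put

$$w_i=\sqrt{c_i},\qquad g(S)=f(S)-2c(S)-w(S)^2,\qquad f(i\mid S)=f(S+i)-f(S).$$

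We use the XOS property in the following form:

**(X)** For every $S$ there is a vector $a\ge0$ with $a(S)=f(S)$ and $a(U)\le f(U)$ for all $U\subseteq S$.

Property (X) implies that $f$ is subadditive. Monotone submodular functions also satisfy (X): order $S$, and let $a_i$ be the marginal value of $i$ with respect to its predecessors.

**Lemma 1 (upper bounds).** *Let $S\neq\emptyset$ have finite payments, and let $h$ be an agent of largest cost in $S$. Then*

$$\operatorname{Rev}(S)\le\sum_{i\in S}\big(f(\{i\})-c_i\big)
\qquad\text{and}\qquad
\operatorname{Rev}(S)\le f(\{h\})-c_h+g(S-h).$$

*Proof.* Take $a$ from (X). Then $f(S)-f(S-i)\le a_i$, so the payments $t_i=t_i(S)$ satisfy $c_i\le t_ia_i$. By Cauchy–Schwarz, $w(S)^2\le\big(\sum_{i\in S}t_i\big)f(S)$. Equivalently,

$$\operatorname{Rev}(S)\le f(S)-w(S)^2.$$

The first bound follows from subadditivity and $w(S)^2\ge c(S)$. For the second, let $R=S-h$. Then $f(S)\le f(\{h\})+f(R)$. Since $w_hw_i\ge c_i$ for all $i\in R$, we also have

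$$w(S)^2=c_h+2w_hw(R)+w(R)^2\ge c_h+2c(R)+w(R)^2.\qquad\square$$

Call a set $U$ *cheap* if $f(U)\ge2w(U)^2$.

**Lemma 2 (pruning).** *Given a cheap set $U$, one can find $S\subseteq U$ with $\operatorname{Rev}(S)\ge f(U)/12$ in polynomial time using value queries.*

*Proof.* Let $\lambda=\sqrt{f(U)}$, so that $w(U)\le\lambda/\sqrt2$. If $\lambda=0$, return $\emptyset$. Otherwise start from $S=U$, and while some $i\in S$ has $f(S)-f(S-i)<\lambda w_i$, delete it.

The deletions lose at most $\lambda w(U)\le f(U)/\sqrt2$ in value. At the end, each remaining agent has payment $t_i\le w_i/\lambda$, so the payments sum to at most $1/\sqrt2$. Hence

$$\operatorname{Rev}(S)\ge(1-1/\sqrt2)^2f(U)\ge f(U)/12.\qquad\square$$

**Lemma 3 (finding a team).** *There is a polynomial-time procedure that, given prices $p\in\mathbb R_{\ge0}^N$ and a target $u>0$, either fails or returns a set $T$ such that*

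$$f(T)\ge u,\qquad f(T)\ge p(T),\qquad\text{and every subset of }T\text{ is cheap.}$$

*It does not fail if some set $R$ has $g(R)\ge p(R)+2u$. It uses value queries and one demand query. For submodular $f$ it uses value queries only.*

*Proof.* Set $q_i=p_i+2c_i+2\sqrt u\,w_i$. We first find a set $D$ such that

$$f(U)\ge q(U)\quad\text{for all }U\subseteq D,\tag{1}$$

$$f(D)\ge f(R)-q(R)\quad\text{for all }R\subseteq N.\tag{2}$$

*With a demand oracle,* let $D$ be a demand set at prices $q$. Then (2) is immediate. For (1), optimality of $D$ and subadditivity give $q(U)\le f(D)-f(D\setminus U)\le f(U)$.

*For submodular $f$,* start from $D=\emptyset$, scan the agents once, and add $i$ whenever $f(i\mid D)\ge q_i$. By submodularity, an accepted agent $i$ has marginal value at least $q_i$ with respect to any set of earlier accepted agents. Summing over $U$ gives (1). A rejected agent $i$ has $f(i\mid D)<q_i$ for the final $D$ as well. So $f(R)\le f(D)+\sum_{i\in R\setminus D}f(i\mid D)\le f(D)+q(R)$, which is (2).

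The procedure fails if $f(D)<u$. This cannot happen when $g(R)\ge p(R)+2u$, because (2) and $2\sqrt u\,w(R)\le u+w(R)^2$ give

$$f(D)\ge g(R)-p(R)-u\ge u.$$

If $f(D)\ge u$, order $D$ arbitrarily and return its shortest prefix $T$ with $f(T)\ge u$. By (1), $f(T)\ge p(T)$.

It remains to show that every nonempty $U\subseteq T$ is cheap. Let $i$ be the last element of $U$. Then $U-i$ lies in a proper prefix of $T$, so (1) gives $2\sqrt u\,w(U-i)\le f(U-i)<u$. Thus $w(U-i)\le\sqrt u/2$, and

$$w(U)^2=c_i+w(U-i)\big(w(U)+w_i\big)\le c_i+\sqrt u\,w(U)\le\frac{q(U)}2\le\frac{f(U)}2.\qquad\square$$

## 3. Many projects

Let $B$ be the maximum of $\sum_jg_j(R_j)$ over all allocations $(R_1,\dots,R_m)$.

**Lemma 4.** *There is a deterministic polynomial-time procedure that takes a number $Z>0$ and, whenever $Z\le B$, returns an allocation with revenue at least $Z/216$. It uses the same oracles as Lemma 3.*

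*Proof.* Fix a prime $K$ with $80(n+m)\le K\le160(n+m)$. We build a list of teams and then choose one team for each project.

**Step 1: building the list.** The list consists of pairs $(j,T)$, with repetitions allowed, and starts empty. The *load* $\ell_v$ of an agent or project $v$ is the number of entries that involve $v$. The loads determine prices

$$p_v=Z\cdot\frac{2^{\ell_v}}{W},\qquad\text{where }W=\sum_{v\in N\sqcup M}2^{\ell_v}.$$

These prices sum to $Z$. While all loads are below $K/2$, repeat the following:

> For each project $j$, run Lemma 3 with the current agent prices and the target $u=p_j/2$. If every call fails, give up. Otherwise append one successful pair $(j,T)$ to the list and update the prices.

No load ever exceeds $(K+1)/2$. Each iteration raises the load of a project, so there are at most $mK$ iterations.

Assume from now on that $Z\le B$, and let $(R_j)$ attain $B$. The sets $R_j$ are disjoint, so in every iteration

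$$\sum_j\big(p(R_j)+p_j\big)\le Z\le\sum_jg_j(R_j).$$

Hence some $j$ has $g_j(R_j)\ge p(R_j)+p_j$, and its call succeeds. So the procedure never gives up.

An appended pair satisfies $p(T)\le f_j(T)$ and $p_j=2u\le2f_j(T)$. Appending it therefore multiplies $W$ by

$$1+\frac{p(T)+p_j}{Z}\le e^{3f_j(T)/Z}.$$

Let $F$ be the sum of $f_j(T)$ over the final list. Initially $W=n+m\le e^{K/80}$, and at the end $W\ge2^{K/2}$. Thus

$$\frac{3F}{Z}\ge\Big(\frac{\ln2}{2}-\frac1{80}\Big)K\ge0.334\,K,
\qquad\text{so}\qquad F\ge\frac{KZ}{9}.\tag{3}$$

**Step 2: choosing disjoint teams.** Give each project $j$ slots $T_{j,s}$ indexed by $s\in\mathbb Z_K$. Put its listed teams in distinct slots, and put $\emptyset$ in the remaining slots. For $(x,y)\in\mathbb Z_K^2$, let project $j$ select slot $s_j=x+jy\bmod K$. Then discard the contested agents:

$$U_j=T_{j,s_j}\setminus\bigcup_{k\ne j}T_{k,s_k}.$$

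The sets $U_j$ are disjoint. By Lemma 3, each $U_j$ is cheap for project $j$.

Suppose $(x,y)$ is uniformly random. Since $K$ is prime and $K>m$, the indices $s_j$ are uniform and pairwise independent. Condition on $s_j=s$. An agent $i\in T_{j,s}$ occurs in at most $\ell_i-1<K/2$ slots of other projects, and each of these is selected with probability $1/K$. So $i\in U_j$ with probability at least $1/2$. Taking $a$ from (X) for $f_j$ and $T_{j,s}$, we get

$$\mathbb E\big[f_j(U_j)\mid s_j=s\big]\ge\mathbb E\big[a(U_j)\mid s_j=s\big]\ge\tfrac12f_j(T_{j,s}).$$

Averaging over $s$, summing over $j$ and applying (3) gives

$$\mathbb E\sum_jf_j(U_j)\ge\frac{F}{2K}\ge\frac Z{18}.$$

The procedure tries all $K^2$ pairs $(x,y)$ and keeps one maximizing $\sum_jf_j(U_j)$. It then prunes each $U_j$ by Lemma 2. The resulting allocation has revenue at least $Z/(18\cdot12)=Z/216$. $\square$

## 4. Proof of the theorem

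The algorithm has three steps.

1. Give each agent–project pair $(i,j)$ the weight $f_j(\{i\})-c_{ij}$. Compute a maximum-weight matching among the pairs of positive weight, and let $\mu\ge0$ be its weight. This matching is an allocation with revenue $\mu$.
2. If $\mu>0$, run Lemma 4 for each $Z\in\{\mu,2\mu,\dots,n\mu\}$.
3. Return the best allocation found. Call its revenue $\mathrm{ALG}$.

The algorithm is deterministic and runs in polynomial time. Demand queries occur only in Lemma 3, which does not need them for submodular functions.

Apply Lemma 1 to each nonempty team of an optimal allocation. Every pair has weight at most $\mu$, so the first bound gives

$$\mathrm{OPT}\le n\mu.$$

The costliest agents of these teams form a matching with their projects, and the remaining agents form an allocation. So the second bound gives

$$\mathrm{OPT}\le\mu+B.$$

If $\mathrm{OPT}\le2\mu$, the matching already suffices. Otherwise $\mu>0$, and

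$$Z=\big(\lfloor\mathrm{OPT}/\mu\rfloor-1\big)\mu$$

is one of the values tried. It satisfies $\mathrm{OPT}-2\mu\le Z\le\mathrm{OPT}-\mu\le B$. Lemma 4 gives $Z\le216\,\mathrm{ALG}$, and $\mu\le\mathrm{ALG}$. Therefore

$$\mathrm{OPT}\le Z+2\mu\le218\,\mathrm{ALG}.\qquad\blacksquare$$

**Remark (rational arithmetic).** For rational input, exact square roots are unnecessary. The test in Lemma 2 can be squared. In Lemma 3, round the term $2\sqrt{uc_i}$ of $q_i$ up to a multiple of $u/(200n)$. The three properties of $T$ use only lower bounds on $q$, so they still hold. The condition for success becomes $g(R)\ge p(R)+2.005u$.

In Lemma 4, take $u=p_j/2.005$. The factor $3$ in (3) becomes $3.005$, and $F\ge KZ/9$ still follows because $0.334/3.005>1/9$. All loads are at most $K$, so all numbers have polynomial bit length.
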